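\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\EE}{\mathbf{e}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Dirichlet's theorem on planar lines]{Primitive vectors and Dirichlet's theorem on planar lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Shi and Weiss that
Dirichlet's theorem cannot be improved at almost every point of a planar
line through a badly approximable vector. In place of measure rigidity we
use a short construction of primitive lattice vectors, based on the
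theorems of Kronecker and Minkowski. The same proof applies to every
irrational line and to every choice of weights.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

By Dirichlet's theorem, every $\bx=(x_1,x_2)\in\R^2$ can be approximated,
for each $Q\ge1$, so that $|qx_i-p_i|\le Q^{-1/2}$ for $i=1,2$, with
integers $p_1,p_2$ and $1\le q\le Q$. We ask when these bounds can be
lowered by a constant factor, and we allow the two coordinates to carry
different weights. Fix $\br=(r_1,r_2)$ with $r_1,r_2>0$ and $r_1+r_2=1$.
For $0<\sigma<1$, let $\DI_\br(\sigma)$ be the set of $\bx$ for which the
system
\begin{equation}\label{eq: DI}
|qx_i-p_i|<\sigma Q^{-r_i}\quad(i=1,2),\qquad q<\sigma Q
\end{equation}
has a solution $q\in\N$, $p_1,p_2\in\Z$ for all large $Q$. A vector lying
in none of the sets $\DI_\br(\sigma)$ \emph{admits no improvement in
Dirichlet's theorem}. A vector is \emph{badly approximable} if
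$q\max_i|qx_i-p_i|^{1/r_i}$ is bounded away from zero over all such
$q,p_1,p_2$. When weights are not mentioned, $\br=(1/2,1/2)$.

Davenport and Schmidt \cite{DS} showed that almost every vector admits no
improvement, and the weighted version is due to Kleinbock and Weiss
\cite{KW}. Shah \cite{Shah} proved the same for almost every point of a
planar analytic curve which does not lie in a line. For lines, Shi and
Weiss obtained the following result, the main theorem of \cite{SW}.

\begin{thm}[{\cite[Theorem 1.1]{SW}}]\label{thm: SW}
If a line $\mathcal L\subset\R^2$ passes through a badly approximable
vector, then the points of $\mathcal L$ which admit an improvement in
Dirichlet's theorem form a set of length zero.
\end{thm}

Their proof classifies the invariant measures of a two-dimensional
solvable group on the space of lattices. It uses Ratner's measure
classification, a theorem of Mozes, a case analysis of subgroups of
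$\mathrm{SL}_3(\R)$, and the nondivergence theorem of Dani and Margulis.
Call a line \emph{rational} if it has an equation with integer
coefficients, and \emph{irrational} otherwise. Kleinbock, de Saxc\'e, Shah
and Yang \cite{KSSY} extended Theorem \ref{thm: SW} to all irrational
lines, using Ratner's theorem, linearization and geometric invariant
theory. The recent work of Shah and Yang \cite{SY} on affine subspaces
also rests on Ratner's theorem.

Our purpose is to prove Theorem \ref{thm: SW} with none of these tools. We
use only the classical theorems of Dirichlet, Kronecker, Minkowski and
Mahler, and the Lebesgue density theorem. With no extra work the argument
gives:

\begin{thm}\label{thm: main}
Let $\br$ be any pair of weights and let $\mathcal L\subset\R^2$ be an
irrational line. Then almost every point of $\mathcal L$, with respect to
length, admits no improvement in Dirichlet's theorem with weights $\br$.
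\end{thm}

A rational line contains no badly approximable vector (Lemma
\ref{lem: rational}), so this contains Theorem \ref{thm: SW} and its
weighted form \cite[Theorem 1.6(i)]{SW}. For equal weights it is the
result of \cite{KSSY} quoted above. Unequal weights are proposed there as a
direction for further work, and we do not know of an earlier proof which
covers all weights and all irrational lines. We do not reprove the measure
classification and equidistribution theorems of \cite{SW, KSSY}, or the
results on curves; the point is that Theorem \ref{thm: main} does not
need them.

We now set up the notation used in the rest of the paper. Let $X$ be the
space of lattices of covolume one in $\R^3$, in which convergence means
convergence of suitable bases. For $Q\ge1$ and $\tau\in\R$ put
\[
f_Q=\begin{pmatrix}Q^{r_1}&0&0\\0&Q^{r_2}&0\\0&0&Q^{-1}\end{pmatrix},
\qquad
u(\tau)=\begin{pmatrix}1&0&\tau\\0&1&0\\0&0&1\end{pmatrix},
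\]
so that
\begin{equation}\label{eq: commute}
f_Q\,u(\tau)=u(Q^{1+r_1}\tau)\,f_Q .
\end{equation}
Given $\sigma\in(0,1)$ and $a\in\R$, which will be the slope of the line,
define the compact set
\[
D=\{\xi\in\R^3:\ |\xi_1|\le\sigma,\ \ |\xi_2|\le\sigma+|a\xi_1|,\ \
|\xi_3|\le\sigma\}.
\]
The role of measure classification is taken over by the following
statement about a single lattice.

\begin{thm}\label{thm: orbit}
Suppose that $\Lambda\in X$ has no nonzero vector in either of the planes
$\xi_2=0$ and $\xi_3=0$. Then there are $\tau\in\R$ and $T\ge1$ such that
$u(\tau)f_T\Lambda\cap D=\{0\}$.
\end{thm}

We prove this in \S\ref{sec: orbit}. In \S\ref{sec: line} a counting
estimate produces such a lattice $\Lambda$ from any set of positive length
on the line, and Theorem \ref{thm: main} follows. In \S\ref{sec: rational}
we treat rational lines and deduce Theorem \ref{thm: SW}.

Several ingredients are borrowed. The passage to lattices is Dani's
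correspondence \cite{Dani}. Straightening the line by a shear, and using
\eqref{eq: commute} to bring in the group generated by $f_Q$ and $u(\tau)$,
are ideas from \cite{Shah, SW}. The planar lattice attached to a primitive
vector, and the device of passing back and forth between rational points
and rational lines, appear in the work of Cheung \cite{Cheung} and Cheung
and Chevallier \cite{CC} on singular vectors. For Kronecker-type theorems
with primitive points, related to Lemma \ref{lem: plane}, see
\cite{Laurent}.

\section{Orbits of a solvable group}\label{sec: orbit}

This section contains the proof of Theorem \ref{thm: orbit}. We write
$|\cdot|$ for the Euclidean norm, $\EE_1,\EE_2,\EE_3$ for the standard
basis, and
$\Lambda^*=\{n\in\R^3: n\cdot\Lambda\subset\Z\}$ for the dual lattice. We
use two classical facts \cite{Cassels1, Cassels2}.
\begin{itemize}
\item \emph{Kronecker's theorem.} A subgroup $H\subset\R^2$ is dense unless
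$y\cdot H\subset\Z$ for some nonzero $y\in\R^2$.
\item \emph{Minkowski's theorem.} A planar lattice of covolume $\delta$ has
a nonzero point in every closed rectangle of area $4\delta$ centered at the
origin.
\end{itemize}

\begin{lem}\label{lem: cross}
Let $\Lambda\in X$ and let $n\in\Lambda^*$ be primitive.
\begin{itemize}
\item[(i)] The cross product of two vectors of $\Lambda\cap n^\perp$ is an
integer multiple of $n$.
\item[(ii)] If $n_i\ne0$, then deleting the $i$th coordinate maps
$\Lambda\cap n^\perp$ isomorphically onto a planar lattice of covolume
$|n_i|$.
\end{itemize}
\end{lem}

\begin{proof}
Extend $n$ to a basis of $\Lambda^*$ in which it comes last, and let
$w,w',w''$ be the dual basis of $\Lambda$. Then $w,w'$ is a basis of
$\Lambda\cap n^\perp$, and $w\times w'=\pm n$ because
$\det(w,w',w'')=\pm1$. This gives (i). It also gives (ii), since up to sign
the $i$th coordinate of $w\times w'$ is the determinant of $w,w'$ with the
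$i$th coordinate deleted.
\end{proof}

\begin{lem}\label{lem: plane}
Let $0<\eta\le1/4$. Suppose that a lattice $\Delta\subset\R^2$ of covolume
$\delta$ has a primitive vector $w$ with $\delta/\eta\le|w|\le\eta$. Then
$\Delta$ has a primitive vector within $3\sqrt\eta$ of $(1,0)$.
\end{lem}

\begin{proof}
The lattice lines parallel to $w$ are $\delta/|w|\le\eta$ apart, and on
each of them consecutive lattice points are $|w|\le\eta$ apart. So every
point of the plane is within $\eta$ of $\Delta$.

Take a lattice vector within $\eta$ of $(\sqrt\eta,0)$. It is nonzero, so
it is a multiple of a primitive vector $w'$. Then $|w'|\le2\sqrt\eta$, and
the line $\R w'$ passes within $\sqrt\eta$ of $(1,0)$. Let $\ell$ be a
lattice line parallel and adjacent to $\R w'$. The points midway between
these two lines are within $\eta$ of $\Delta$, so the lines are at most
$2\eta$ apart. Each lattice point of $\ell$ forms a basis with $w'$, and is
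therefore primitive. These points are spaced $|w'|$ apart, so one of them
is within $\sqrt\eta+2\eta+|w'|/2\le3\sqrt\eta$ of $(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: orbit}]
Let $\eta>0$ be small. We will move $\Lambda$ to a lattice which has a
primitive vector $v$ close to $\EE_2$ and a primitive dual vector
$m\perp v$ close to $\EE_1$. To do so we choose in turn a dual vector $n$,
then $v\perp n$, and then $m\perp v$.

\smallskip
\emph{Step 1: the choice of $n$.}
The group $\{(n_1,n_2):n\in\Lambda^*\}$ is dense in $\R^2$. Otherwise
Kronecker's theorem would give a nonzero vector $(y_1,y_2,0)$ in
$\Lambda^{**}=\Lambda$. So there is $n\in\Lambda^*$ with
\[
0<|n_1|<\eta|n_2|,\qquad |(n_1,n_2)|<\eta .
\]
Dividing by an integer, we may take $n$ primitive.

\smallskip
\emph{Step 2: the choice of $v$.}
By Lemma \ref{lem: cross}(ii) with $i=1$ and Minkowski's theorem, there is
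a nonzero $v\in\Lambda\cap n^\perp$ with $|v_2|\le1$ and $|v_3|\le|n_1|$.
By hypothesis $v_2v_3\neq0$, and we may take $v$ primitive with $v_2>0$.
Choose $T\ge1$ with $T^{r_2}v_2=1$, and replace $\Lambda,v,n$ by
$f_T\Lambda,\ f_Tv,\ f_T^{-1}n$. This multiplies $v_3$ by $T^{-1}$, and
$n_1,n_2$ by the factors $T^{-r_1},T^{-r_2}\in[T^{-1},1]$. Hence we now
have
\begin{equation}\label{eq: small}
v_2=1,\qquad 0<|v_3|<\eta|n_2|,\qquad |(n_1,n_2)|<\eta .
\end{equation}

\smallskip
\emph{Step 3: the choice of $m$.}
Apply Lemma \ref{lem: cross}(ii) with the roles of $\Lambda$ and
$\Lambda^*$ exchanged. Deleting the third coordinate maps
$\Lambda^*\cap v^\perp$ isomorphically onto a planar lattice of covolume
$|v_3|$, in which $(n_1,n_2)$ is primitive. By \eqref{eq: small}, Lemma
\ref{lem: plane} applies. It gives a primitive $m\in\Lambda^*\cap v^\perp$
with $(m_1,m_2)$ within $3\sqrt\eta$ of $(1,0)$.

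The matrix $u(\tau)$ changes only the first coordinate of $v$, and it acts
on dual vectors by $m\mapsto(m_1,m_2,m_3-\tau m_1)$. Apply it with
$\tau=m_3/m_1$, again keeping the names $\Lambda,v,m$. Now $m_3=0$, and the
relation $m\cdot v=0$ reads $v_1=-m_2/m_1$. Together with \eqref{eq: small}
this gives
\begin{equation}\label{eq: close}
v=\EE_2+O(\sqrt\eta),\qquad m=\EE_1+O(\sqrt\eta),
\end{equation}
with absolute implied constants.

\smallskip
\emph{Step 4: the new lattice avoids $D$.}
Let $\xi\in\Lambda\cap D$. We use \eqref{eq: close} and the boundedness of
$D$, with $\eta$ small in terms of $\sigma$ and $a$. The integer
$m\cdot\xi$ has absolute value at most $\sigma+O(\sqrt\eta)<1$, so it is
zero. By Lemma \ref{lem: cross}(i), $v\times\xi=km$ with $k\in\Z$. The
first coordinate of this equation is $\xi_3-v_3\xi_2=km_1$. Hence
$|k|\le\sigma+O(\sqrt\eta)<1$, and $k=0$. As $v$ is primitive, $\xi=jv$
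with $j\in\Z$. Finally, the inequality $|\xi_2|\le\sigma+|a\xi_1|$ becomes
$|j|(1-|av_1|)\le\sigma$, which forces $j=0$.
\end{proof}

\section{Translates of a line segment}\label{sec: line}

Here we prove Theorem \ref{thm: main}. We are free to interchange the two
coordinates together with their weights. If $\mathcal L$ is parallel to an
axis we make it horizontal, and otherwise we arrange that $r_1\ge r_2$. In
both cases
\[
\mathcal L=\{(s,as+b):s\in\R\},\quad (a,b)\notin\Q^2,\quad
|a|Q^{r_2-r_1}\le|a|\ \text{ for }Q\ge1 .
\]
Define lattices $\Lambda_s=u(s)\Lambda_0\in X$ by
\[
\Lambda_s=\{(qs-p_1,\ ap_1+bq-p_2,\ q):\ p_1,p_2,q\in\Z\}.
\]
The vector $\xi\in f_Q\Lambda_s$ corresponding to $p_1,p_2,q$ satisfies
\[
\xi_1=Q^{r_1}(qs-p_1),\qquad
\xi_2+aQ^{r_2-r_1}\xi_1=Q^{r_2}\bigl(q(as+b)-p_2\bigr),
\]
and $\xi_3=q/Q$. Comparing with \eqref{eq: DI}, we see that
\begin{equation}\label{eq: Dani}
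(s,as+b)\in\DI_\br(\sigma)\ \Longrightarrow\
f_Q\Lambda_s\cap D\ne\{0\}\ \text{ for all large }Q.
\end{equation}

Fix a closed interval $I$ of length one. We write $|A|$ for the Lebesgue
measure of $A\subset\R$, and $\|t\|$ for the distance from $t$ to $\Z$. By
a \emph{box} we mean a set
$[-\alpha,\alpha]\times[-\beta,\beta]\times[-\gamma,\gamma]$ with
$\alpha,\beta,\gamma>0$.

\begin{lem}\label{lem: count}
There are a constant $C$ and an unbounded set $\mathcal Q\subset[1,\infty)$
such that for every box $B$,
\[
\limsup_{Q\in\mathcal Q,\ Q\to\infty}
\bigl|\{s\in I: f_Q\Lambda_s\cap B\neq\{0\}\}\bigr|\le C\vol(B).
\]
\end{lem}

\begin{proof}
If $a$ is irrational put $\theta=a$. Otherwise put $\theta=db$, where
$d\in\N$ is the denominator of $a$. In both cases $\theta$ is irrational,
so by Dirichlet's theorem there are reduced fractions $h/N$, with $N$
arbitrarily large, such that $|\theta-h/N|\le N^{-2}$. Let $\mathcal Q$
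consist of the numbers $Q=N(\log N)^2$ for these $N\ge3$.

Let $\varphi\in\R$. As $j$ runs over $N$ consecutive integers, the numbers
$j\theta+\varphi$ are, modulo one, within $1/N$ of $N$ equally spaced
points, one for each $j$. So at most $2\kappa N+3$ of them satisfy
$\|j\theta+\varphi\|\le\kappa$. It follows that if $\kappa N\ge3$, and $J$
is a set of at most $L$ consecutive integers, then
\begin{equation}\label{eq: spacing}
\#\{j\in J:\|j\theta+\varphi\|\le\kappa\}\le3\kappa(L+N).
\end{equation}

Fix $B$ and set $\rho=\alpha Q^{-r_1}$ and $\delta=\beta Q^{-r_2}$. For
large $Q\in\mathcal Q$ we have $\rho,\delta<1$, and also $\delta N\ge3$
because $r_2<1$. A nonzero vector of $f_Q\Lambda_s\cap B$ then has
$q\neq0$, since $q=0$ would force $p_1=0$ and then $p_2=0$. So, changing
signs if necessary, it gives integers $p,q$ with
\[
1\le q\le\gamma Q,\qquad |qs-p|\le\rho,\qquad \|ap+bq\|\le\delta .
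\]
For each $q$, the second inequality and the condition $s\in I$ confine $p$
to a set of at most $4q$ consecutive integers. Each pair $(p,q)$ confines
$s$ to an interval of length $2\rho/q$.

If $a$ is irrational, then by \eqref{eq: spacing} each $q$ allows at most
$3\delta(4q+N)$ values of $p$. The measure in question is therefore at most
\[
\sum_{q\le\gamma Q}3\delta(4q+N)\,\frac{2\rho}{q}
\le 24\rho\delta\,(\gamma Q+N\log Q)
\]
for large $Q$. If $a$ is rational, the third inequality implies
$\|q\theta\|\le d\delta$. By \eqref{eq: spacing} this allows at most
$3d\delta(\gamma Q+N)$ values of $q$, each contributing measure at most
$8\rho$. The total is at most $24d\rho\delta(\gamma Q+N)$. Since
$\rho\delta=\alpha\beta/Q$ and $N\log Q/Q\to0$, the two bounds tend to
$3\vol(B)$ and $3d\vol(B)$ respectively.
\end{proof}

We recall \emph{Mahler's criterion} \cite{Cassels2}: a sequence in $X$ has
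a convergent subsequence if some neighborhood of the origin contains no
nonzero point of any of its terms. Also, directly from the definition of
convergence, having a nonzero point in a given compact set is a closed
condition on $X$, and having one in a given open set is an open condition.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose the theorem fails. By \eqref{eq: Dani} and countable additivity,
there are $\sigma$, $I$ and $Q_0$ such that the closed set
\[
A=\{s\in I: f_Q\Lambda_s\cap D\ne\{0\}\text{ for all }Q\ge Q_0\}
\]
has positive measure.

Choose boxes $B_1,B_2,\ldots$ whose interiors cover the planes $\xi_2=0$
and $\xi_3=0$, and which are so thin that $C\sum_j\vol(B_j)<|A|/2$. By
Lemma \ref{lem: count}, for each $k$ there is $Q_k\ge k$ such that
\[
A_k=\{s\in A: f_{Q_k}\Lambda_s\cap(B_1\cup\dots\cup B_k)=\{0\}\}
\]
has measure at least $|A|/2$. The set of points lying in infinitely many
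$A_k$ then also has measure at least $|A|/2$. By Lebesgue's theorem it
contains a density point $s$ of $A$.

From now on let $k$ run over indices with $s\in A_k$. Since $B_1$ is a
neighborhood of the origin, Mahler's criterion lets us pass to a
subsequence along which $f_{Q_k}\Lambda_s\to\Lambda\in X$. The lattice
$\Lambda$ has no nonzero point in the interior of any $B_j$. So Theorem
\ref{thm: orbit} gives $\tau$ and $T\ge1$ with
\begin{equation}\label{eq: avoid}
u(\tau)f_T\Lambda\cap D=\{0\}.
\end{equation}

Because $s$ is a density point, the distance from $s+t$ to $A$ is $o(|t|)$
as $t\to0$. Hence there are $s_k\in A$ with
$\tau_k:=(TQ_k)^{1+r_1}(s_k-s)\to\tau$. By \eqref{eq: commute},
\[
f_{TQ_k}\Lambda_{s_k}=u(\tau_k)f_T\,f_{Q_k}\Lambda_s
\longrightarrow u(\tau)f_T\Lambda .
\]
For large $k$ the lattice on the left has a nonzero point in $D$, since
$s_k\in A$. As $D$ is compact, so does the limit. This contradicts
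\eqref{eq: avoid}.
\end{proof}

\section{Rational lines}\label{sec: rational}

The following well-known observation shows that the hypothesis of Theorem
\ref{thm: main} is necessary, and that it is weaker than the hypothesis of
Theorem \ref{thm: SW}.

\begin{lem}\label{lem: rational}
A point $\bx$ of a rational line belongs to $\DI_\br(\sigma)$ for every
$\sigma\in(0,1)$, and is not badly approximable with weights $\br$.
\end{lem}

\begin{proof}
By symmetry we may assume $dx_2=kx_1+l$ with $d\in\N$ and $k,l\in\Z$. For
large $Q$, Dirichlet's theorem gives $q'\in\N$ with $q'\le\sigma Q/(2d)$
and $\|q'x_1\|\le2d/(\sigma Q)$. Then $q=dq'$ satisfies $q<\sigma Q$, and
both $\|qx_1\|$ and $\|qx_2\|$ are $O(1/Q)$. As $r_1,r_2<1$, this solves
\eqref{eq: DI} for all large $Q$. Any solution of \eqref{eq: DI} has
$q\max_i|qx_i-p_i|^{1/r_i}<\sigma^2$. Since $\sigma$ is arbitrary, $\bx$ is
not badly approximable.
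\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: SW}]
By Lemma \ref{lem: rational} the line $\mathcal L$ is irrational, so
Theorem \ref{thm: main} applies.
\end{proof}

The restriction to the plane is also necessary: \cite[Theorem 5.1]{SW}
gives a segment in $\R^3$, through a badly approximable vector, all of
whose points admit an improvement.

\end{document}
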